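# A short proof of Taubes' theorems on the ℝ-invariant Kapustin-Witten equations on (0,∞) × ℝ² × ℝ

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Taubes characterized Witten's model solutions among the ℝ-invariant solutions of the Kapustin-Witten equations on (0,∞) × ℝ² × ℝ, and he found the asymptotics of the other solutions that obey the same weak bounds. This paper reproves both of his theorems, with unchanged hypotheses and conclusions, using a holomorphic frame and the maximum principle.

## 1. Introduction

Witten's gauge theoretic description of the Jones polynomial [W] uses a sequence of model solutions to prescribe the singularity of a Kapustin-Witten field along a knot. Theorems 1 and 2 of Taubes' paper [T1] say when a solution is one of these models. Their hypotheses are only scale invariant bounds, with no asymptotic expansion assumed at the boundary or at infinity. This paper gives short proofs of the two theorems. No result from [T1] is used.

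### a) The equations

Let $A$ be a connection on a principal SU(2) bundle $P$ over $(0,\infty)\times\mathbb R^2\times\mathbb R$, with coordinates $(t,x_1,x_2,x_3)$. Let $\mathfrak a=\mathfrak a_1dx_1+\mathfrak a_2dx_2+\mathfrak a_3dx_3$ be an $\mathrm{ad}(P)$ valued 1-form. The Kapustin-Witten equations are

$$F_A-\mathfrak a\wedge\mathfrak a=*D_A\mathfrak a,\qquad D_A*\mathfrak a=0. \tag{1.1}$$

A *solution* in this paper is a pair that obeys (1.1) and is ℝ-invariant, which means that $F_A(\partial_3,\cdot)=0$ and $\nabla_3\mathfrak a=0$. Parallel transport in the $x_3$ direction then removes that variable. So everything takes place on the half-space $X=(0,\infty)\times\mathbb C$, where $z=x_1+ix_2$.

Let $E$ be the associated $\mathbb C^2$ bundle, and set

$$\varphi=\mathfrak a_1-i\mathfrak a_2,\qquad \psi=i\mathfrak a_3,\qquad D=\nabla_1-i\nabla_2,\qquad \bar D=\nabla_1+i\nabla_2 .$$

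Thus $\psi$ is a Hermitian endomorphism of $E$. The components of (1.1) are

$$\nabla_t\varphi=[\psi,\varphi],\qquad \bar D\varphi=0,\qquad \nabla_t\psi=iF_{12}+\tfrac12[\varphi,\varphi^\dagger],\qquad F_{t1}+iF_{t2}=-\bar D\psi . \tag{1.2}$$

The first, second and fourth of these say that the operators $\nabla_t-\psi$, $\bar D$ and $\varphi$ commute. By the first, the zero locus of $\varphi$ has the form $(0,\infty)\times Z$ with $Z\subset\mathbb C$.

### b) The constraints

The hypotheses from [T1] are listed next. The notation $\langle\,\cdot\,\rangle$ stands for $-\frac12\mathrm{trace}$.

CONSTRAINT SET 1:

- $t|\mathfrak a|$ *is bounded.*
- $t|\mathfrak a_3|>\varepsilon$ *where* $t<t_0$, *for some positive* $\varepsilon$ *and* $t_0$.
- $\varphi\not\equiv0$.
- $\langle\mathfrak a_3\varphi\rangle\equiv0$.

CONSTRAINT SET 2:

- $t|\mathfrak a|$ *is bounded.*
- $t|\mathfrak a|>\varepsilon$ *where* $t<t_0$ *and* $|z|\ge rt$, *for some positive* $\varepsilon$, $t_0$ *and* $r$.
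- *For some* $\Xi$ *and all* $R>0$, *the integral of* $|F_A|^2$ *over the* $|z|>R$ *part of* $X$ *is at most* $\Xi/R$.

### c) The model solutions and the imposters

Put $x=(t^2+|z|^2)^{1/2}$ and $\sinh\Theta=t/|z|$. Write $\partial=\partial_1-i\partial_2$ and $\bar\partial=\partial_1+i\partial_2$, and let

$$\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

(The basis in [T1] is given by $\sigma_3=-i\tau$ and $\sigma_1-i\sigma_2=-2N$.) For an integer $m\geq0$, define a smooth function $h^{(m)}$ on $X$ by

$$e^{-h^{(m)}}=\frac12\int_{x-t}^{x+t}\xi^m\,d\xi=\frac{|z|^{m+1}\sinh((m+1)\Theta)}{m+1}. \tag{1.3}$$

Witten's *model solution* $(A^{(m)},\mathfrak a^{(m)})$ is

$$\varphi=z^me^{h^{(m)}}N,\qquad \psi=\tfrac12\partial_th^{(m)}\,\tau,\qquad A_t=0,\qquad A_1+iA_2=-\tfrac12\bar\partial h^{(m)}\,\tau . \tag{1.4}$$

The $m=0$ model is the *Nahm pole solution*. The following facts can be read off from (1.3):

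$$e^{-h^{(m)}}\le t(2x)^m,\qquad 1\le -t\,\partial_th^{(m)}\le m+1,\qquad t|z|^me^{h^{(m)}}=\frac{(m+1)\sinh\Theta}{\sinh((m+1)\Theta)}\le 1. \tag{1.5}$$

The last of these quantities tends to 1 as $|z|/t\to\infty$. Each model obeys CONSTRAINT SET 1.

The *Nahm pole imposters* with $\varphi\not\equiv 0$ are labeled by the complex numbers $w$ with $0<|w|<1$. They are

$$\varphi=\tfrac1t(1-|w|^2)^{1/2}N,\qquad \psi=-\tfrac1{2t}\tau,\qquad A_t=0,\qquad A_1+iA_2=\tfrac wtN. \tag{1.6}$$

A solution is called a model or an imposter if it is $\mathrm{Aut}(P)$ equivalent to one.

### d) The theorems

**Theorem 1**: *Let $(A,\mathfrak a)$ be a solution that obeys* CONSTRAINT SET 1.

- *If $Z=\{0\}$, then it is a model solution with $m>0$.*
- *If $Z$ is empty, then it is the Nahm pole solution or an imposter.*
- *If $Z$ is finite and non-empty, then its $\mathrm{Aut}(P)$ orbit is determined by $Z$ and the orders of vanishing of $\varphi$ at the points of $Z$.*

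The third bullet is the generalization given in Section 4 of [T1].

**Theorem 2**: *Let $(A,\mathfrak a)$ be a solution that obeys* CONSTRAINT SET 2. *It is a model solution if and only if $\langle\mathfrak a_3[\mathfrak a_1,\mathfrak a_2]\rangle\geq0$ at all points where $t$ is less than some positive number. If it is not a model solution, then there are integers $m\geq0$ and $p\geq1$, automorphisms $g_\infty$ and $g_0$ of $P$ over $\{t>1\}$ and $\{t<1\}$, and an automorphism $g_>$ of $P/\{\pm1\}$ over $\{|z|>t\}$, such that*

- $t|g_\infty^*A-A^{(m)}|+t|g_\infty^*\mathfrak a-\mathfrak a^{(m)}|+\big|\ln(|\varphi|/|\varphi^{(m)}|)\big|\to0$ *as $t\to\infty$, uniformly in $z$.*
- $t|g_0^*A-A^{(m+2p)}|+t|g_0^*\mathfrak a-\mathfrak a^{(m+2p)}|\to0$ *as $t\to0$, uniformly in $z$.*
- $t|g_>^*A-A^{(0)}|+t|g_>^*\mathfrak a-\mathfrak a^{(0)}|\to0$ *as $|z|/t\to\infty$, uniformly in $x$.*

### e) Earlier work and the idea of the proof

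The holomorphic point of view is due to Gaiotto and Witten [GW]. They introduced the line of sections that are small at $t=0$, and they predicted that solutions are classified by polynomial data. He and Mazzeo [HM1, HM2] developed this into a Kobayashi-Hitchin correspondence, and [HM1] has a version of Theorem 1 under stronger assumptions. Taubes [T2] constructed solutions with the asymptotics in Theorem 2.

The work closest to this paper is that of Dimakis [Di]. He classifies solutions with nilpotent $\varphi$ by polynomial data, assuming that they are asymptotic to models at the boundary and at infinity. Such asymptotics are the conclusion of Theorem 2, and the task here is to derive them from the constraints.

This is done by attaching to each CONSTRAINT SET 2 solution a meromorphic function $v_0(z)$ that records the line of small sections. The integer $p$ is the order of its pole at $z=0$. The function $v_0$ gives explicit holomorphic maps to the model solutions, and the maximum principle forces these maps to be unitary or asymptotically unitary. This replaces the integral estimates, the divergence identity, the analysis of iterated rescaling limits and the Euler class computation in Sections 6–9 of [T1]. Theorem 1 comes from comparing two solutions of a scalar equation.

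Several ingredients are borrowed.

- The subharmonic function that compares two solutions is that of Donaldson [Do] and Simpson [Si].
- Formulas equivalent to (3.1) and (3.2) appear in [T2] and [Su].
- The Liouville argument in Section 4a and the use of flat limits in Section 5a are adapted from [T1].
- The translation in Section 4b is a standard device for boundary blow-up problems.
- A frame like the one near $z=0$ in Section 6c is used in [Di] to build approximate solutions.

### f) The rest of this paper

Sections 2 and 3 serve both theorems. Section 4 is not needed for Theorem 2.

1. Introduction.
2. Some preliminary tools.
3. A holomorphic frame.
4. Proof of Theorem 1.
5. CONSTRAINT SET 2 solutions where $|z|/t$ is large.
6. Proof of Theorem 2.

### g) Conventions

Matrices have the Hilbert-Schmidt norm, so $|N|=1$. This differs from the norm in [T1] by a harmless constant factor. The Laplacian is $\Delta=\partial_t^2+\partial_1^2+\partial_2^2$, and $\Delta_A$ is its covariant version. The symbol $c_0$ denotes a positive constant that can depend on the solutions at hand, but not on the point in $X$. It can grow from one line to the next.

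The symbol $o(1)$ denotes a function whose supremum norm on $\{|z|\geq Kt\}$ tends to zero as $K\to\infty$.

Two published results are used besides textbook facts about linear elliptic equations [GT]:

- (Uhlenbeck [U]) An SU(2) connection on the unit ball in $\mathbb R^3$ whose curvature has sufficiently small $L^2$ norm has a gauge in which $d^*A=0$ and $\|A\|_{W^{1,2}}\le c_0\|F_A\|_{L^2}$.
- (See [F, §30]) Holomorphic vector bundles over $\mathbb C$ are trivial, and $H^1(\mathbb C,\mathcal O)=0$.

## 2. Some preliminary tools

All solutions from here on have $t|\mathfrak a|$ bounded.

### a) Holomorphic sections

A section $s$ is called *holomorphic* when $\nabla_ts=\psi s$ and $\bar Ds=0$. This applies to sections of $E$. It also applies to sections $g$ of $\mathrm{Hom}(E,E')$ when $E'$ carries a second solution. The fields act on this bundle by $\psi\cdot g=\psi'g-g\psi$, and likewise for $\varphi$ and $\mathfrak a_j$. Their actions again obey (1.2).

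If $\det g=1$, define

$$\ell(g)=\ln\left(\tfrac12|g|^2\right).$$

This function is non-negative, and it vanishes exactly where $g$ is unitary.

**Lemma 2.1**: *A holomorphic section $g$ of $\mathrm{Hom}(E,E')$ obeys*

$$\Delta_Ag=\left(\psi^2+\tfrac12[\varphi,\varphi^\dagger]\right)\cdot g,\qquad \tfrac12\Delta|g|^2=|\nabla g|^2+|\mathfrak a\cdot g|^2-|\varphi\cdot g|^2. \tag{2.1}$$

*If also $\det g=1$, then*

$$|\partial_t\ell(g)|\le \frac{c_0}t,\qquad \Delta\ell(g)\geq-\frac{|\varphi\cdot g|^2}{|g|^2}. \tag{2.2}$$

***Proof of Lemma 2.1***: Since $D\bar D=\nabla_1^2+\nabla_2^2+iF_{12}$, one has $(\nabla_1^2+\nabla_2^2)g=-iF_{12}\cdot g$. Also, $\nabla_t^2g=(\nabla_t\psi+\psi^2)\cdot g$. Adding these and using the third equation in (1.2) gives the first identity in (2.1). It follows that

$$\Delta|g|^2=2|\nabla g|^2+2|\psi\cdot g|^2+|\varphi^\dagger\cdot g|^2-|\varphi\cdot g|^2 .$$

This is the second identity in (2.1), because $|\varphi\cdot g|^2+|\varphi^\dagger\cdot g|^2=2|\mathfrak a_1\cdot g|^2+2|\mathfrak a_2\cdot g|^2$. As $|\nabla g|^2=|\psi\cdot g|^2+\frac12|Dg|^2$, it also gives

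$$\Delta|g|^2\geq4|\psi\cdot g|^2+|Dg|^2-|\varphi\cdot g|^2 .$$

Finally, $\big|\partial_t|g|^2\big|\le2|\psi\cdot g||g|$ and $\big|\partial|g|^2\big|\le|Dg||g|$. The last three inequalities imply (2.2). ∎

### b) Interior regularity

**Lemma 2.2**: *For each $n\geq0$, the functions $t^{n+1}|\nabla^n\mathfrak a|$ and $t^{n+2}|\nabla^nF_A|$ are bounded in terms of $n$ and $\sup t|\mathfrak a|$.*

***Proof of Lemma 2.2***: By translating and rescaling, it is enough to give bounds at the point $(1,0)$. The section $\varphi$ of $\mathrm{Hom}(E,E)$ is holomorphic, so $|\Delta_A\varphi|\le c_0|\mathfrak a|^3$ by (2.1). The Bianchi identity and the last equation in (1.2) give $i\nabla_tF_{12}=-(\nabla_1^2+\nabla_2^2)\psi$. Hence $\Delta_A\psi=\frac12\nabla_t[\varphi,\varphi^\dagger]$, which is also at most $c_0|\mathfrak a|^3$ in norm. Therefore

$$\Delta|\mathfrak a|^2\geq2|\nabla\mathfrak a|^2-c_0|\mathfrak a|^4 .$$

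Integrating against a cut-off function bounds $\nabla\mathfrak a$ in $L^2$ on the ball of radius $\frac12$ about $(1,0)$. By (1.2), $F_A$ is then bounded in $L^2$ there too.

The scale invariant energy of a concentric ball of radius $\rho$ is thus at most $c_0\rho$, so Uhlenbeck's theorem applies on a ball of fixed size. In her gauge, the equations say that $d^*A$, $dA-*d\mathfrak a_3$, $\partial_t\varphi$ and $\bar\partial\varphi$ are equal to quadratic expressions in $(A,\mathfrak a)$. This first order system has injective symbol. The quadratic terms are bounded in $L^3$ because $W^{1,2}\subset L^6$. Interior estimates on successively smaller balls then bound $(A,\mathfrak a)$ in $W^{1,3}$, in every $W^{1,s}$ with $s<\infty$, and in every $C^n$. ∎

Consequently, in the radial gauge about $(1,0)$, all derivatives of $A$ and $\mathfrak a$ are bounded on compact subsets of $X$ in terms of $\sup t|\mathfrak a|$.

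### c) A maximum principle

**Lemma 2.3**: *Let $\Omega\subset X$ be open, and let $f$ be a smooth subharmonic function on $\Omega$ with $f\le c_0(1+|\ln x|)$. Suppose that $\limsup f\le0$ at each point of the boundary of $\Omega$ in $\mathbb R^3$, with the possible exception of the origin. Then $f\le0$.*

***Proof of Lemma 2.3***: The function $b=x^{-1}+\mathrm{Re}\sqrt{t+ix_1}+\mathrm{Re}\sqrt{t+ix_2}$ is harmonic on $X$, and $b\geq x^{-1}+\frac12x^{1/2}$. For $\delta>0$, the function $f-\delta b$ therefore has non-positive upper limit at every boundary point and at infinity. Hence $f\le\delta b$. Let $\delta\to0$. ∎

### d) Almost unitary maps

For a section $g$ of $\mathrm{Hom}(E,E')$, set

$$\mathcal E(g)=t\left(|\nabla g|^2+|\mathfrak a\cdot g|^2\right)^{1/2}.$$

When $g$ is unitary with determinant 1, this is comparable to $t|(g^{-1})^*A-A'|+t|(g^{-1})^*\mathfrak a-\mathfrak a'|$. The next lemma turns a bound for $\ell$ into a bound for this quantity.

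**Lemma 2.4**: *Let $g$ be a section of $\mathrm{Hom}(E,E')$ with $\det g=1$.*

- *Suppose that $g$ is holomorphic with $\ell(g)\le\delta\le1$ on the ball of radius $\frac12t$ about $(t,z)$. Then $\mathcal E(g)^2\le c_0\delta^{1/3}+t^2|\varphi\cdot g|^2$ at $(t,z)$.*
- *The unitary map $\pi(g)=g(g^\dagger g)^{-1/2}$ obeys $\mathcal E(\pi(g))\le c_0\mathcal E(g)$ at all points where $\ell(g)\le1$.*

***Proof of Lemma 2.4***: For the first bullet, rescale so that $t=1$. Lemma 2.2 and interior estimates for the linear equation in (2.1) bound the third derivatives of $|g|^2$ on the ball of radius $\frac14$. Since $0\le|g|^2-2\le c_0\delta$, Taylor's formula with step $\frac14\delta^{1/3}$ gives $\Delta|g|^2\le c_0\delta^{1/3}$ at the center. Now use the second identity in (2.1).

For the second bullet, note that $\pi:\mathrm{SL}(2,\mathbb C)\to\mathrm{SU}(2)$ is smooth and commutes with left and right multiplication by SU(2). Hence $\nabla\pi(g)=d\pi(\nabla g)$ and $\mathfrak a_j\cdot\pi(g)=d\pi(\mathfrak a_j\cdot g)$. The derivative $d\pi$ is bounded on the compact set where $\ell\le1$. ∎

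## 3. A holomorphic frame

**Proposition 3.1**: *The endomorphism $\varphi$ is nilpotent. If $Z$ is finite, then $E$ has holomorphic sections $e_1,e_2$ on $X$ with*

$$e_1\wedge e_2=1,\qquad\varphi e_1=0,\qquad\varphi e_2=q\,e_1,$$

*where $q(z)$ is the monic polynomial whose zeros, with multiplicities, are those of $\varphi$.*

***Proof of Proposition 3.1***: The function $\det\varphi$ is independent of $t$ and tends to zero as $t\to\infty$. So it vanishes, and the traceless endomorphism $\varphi$ is nilpotent.

On the slice $t=1$, the operator $\bar D$ makes $E$ a holomorphic bundle over $\mathbb C$. The kernel of $\varphi$ extends across $Z$ as a holomorphic line subbundle. Let $e_1$ trivialize this subbundle, and use $H^1(\mathbb C,\mathcal O)=0$ to find a holomorphic $e_2$ with $e_1\wedge e_2=1$. Then $\varphi e_2=e^{2f}qe_1$ for some entire function $f$. Replace $(e_1,e_2)$ by $(e^fe_1,e^{-f}e_2)$.

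Extend the frame to all $t$ by solving $\nabla_te_j=\psi e_j$. The required identities persist because $\psi$ is traceless and $\nabla_t-\psi$ commutes with $\bar D$ and $\varphi$. ∎

Define smooth functions $h$ and $v$ on $X$ by

$$|e_1|^2=e^h,\qquad e_2-ve_1\perp e_1,$$

and set $\beta=e^h\partial_tv$ and $\gamma=e^h\bar\partial v$. The sections $e^{-h/2}e_1$ and $e^{h/2}(e_2-ve_1)$ form an SU(2) frame. Apply $\varphi$, $\nabla_t-\psi$ and $\bar D$ to them to see that, in this frame,

$$\begin{aligned}\varphi&=qe^hN,& 2\psi&=\partial_th\,\tau+\beta N+\bar\beta N^\dagger,\\ A_1+iA_2&=-\tfrac12\bar\partial h\,\tau-\gamma N,\qquad& 2A_t&=-\beta N+\bar\beta N^\dagger .\end{aligned} \tag{3.1}$$

In particular, $t|\partial_th|$ and $t|\beta|$ are bounded. The model (1.4) has a frame of this sort with $(q,h,v)=(z^m,h^{(m)},0)$. That frame is denoted by $(e_1^{(m)},e_2^{(m)})$.

The $\tau$ and $N$ components of the third equation in (1.2) are

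$$\Delta h=|q|^2e^{2h}+|\beta|^2+|\gamma|^2,\qquad\partial_t(e^h\beta)+\partial(e^h\gamma)=0. \tag{3.2}$$

Three more consequences of (3.1) are needed. In the first, $u=\ln|\varphi|=h+\ln|q|$, and $z\notin Z$.

$$D\varphi=qe^h\left(2\,\partial u\,N-\bar\gamma\,\tau\right),\qquad\langle\mathfrak a_3\varphi\rangle=\tfrac i4qe^h\bar\beta,\qquad\langle\mathfrak a_3[\mathfrak a_1,\mathfrak a_2]\rangle=-\tfrac14|\varphi|^2\,\partial_th. \tag{3.3}$$

Finally, suppose that two solutions have frames $(e_1,e_2)$ and $(e_1',e_2')$ of this sort with the same $q$, over $X$ or over an open subset. The map $g$ with $ge_j=e'_j$ is holomorphic and has $\det g=1$ and $\varphi\cdot g=0$. So $\ell(g)$ is subharmonic by (2.2). Evaluating $g$ on the SU(2) frames gives

$$e^{\ell(g)}=\cosh(h-h')+\tfrac12e^{h+h'}|v-v'|^2. \tag{3.4}$$

## 4. Proof of Theorem 1

Assume CONSTRAINT SET 1, with $Z$ finite. Then $\beta=0$ by (3.3). By (3.1), the second constraint says that $t|\partial_th|\geq\varepsilon$ where $t\le t_0$.

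### a) The imposters

**Proposition 4.1**: *Either $\gamma\equiv0$, or $Z$ is empty and $(A,\mathfrak a)$ is an imposter.*

***Proof of Proposition 4.1***: The function $\bar qe^h\gamma$ is antiholomorphic in $z$ by (3.2). It is bounded on each constant $t$ slice by (3.3) and Lemma 2.2. So it is a function $\lambda(t)$ of $t$ alone.

Suppose that $\gamma\not\equiv0$. Then $\lambda\not\equiv0$, so $q$ has no zeros and $q=1$. Thus $e^{2h}\bar\partial v=\lambda(t)$. Since $v$ is independent of $t$, neither $\bar\partial v$ nor $\lambda$ can vanish anywhere. It follows that $h=a(t)+b(z)$, where $e^{2a}=|\lambda|$ and $e^{-2b}=|\bar\partial v|$. The first equation in (3.2) becomes

$$a''+\Delta b=2e^{2a}\cosh2b .$$

Both $e^a$ and $a'$ tend to zero as $t\to\infty$. Hence $a''$ tends to $-\Delta b(z)$, and this limit must be zero. The equation now shows that $b$ is constant.

So $h$ depends only on $t$, and $h''=\kappa^2e^{2h}$ with $\kappa>1$ constant. Integrating from $t=\infty$ gives $h'=-\kappa e^h$. Thus $e^{-h}=\kappa(t+s)$ with $s\geq0$, and the lower bound for $t|h'|$ forces $s=0$.

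The function $\bar\partial v=\lambda e^{-2h}$ is independent of both $z$ and $t$. So $\gamma=-w/t$ with $w$ a non-zero constant, and (3.2) gives $\kappa^{-2}+|w|^2=1$. With these values, (3.1) is (1.6). ∎

### b) The scalar equation

When $\beta=\gamma=0$, the solution is determined through (3.1) by $q$ and $h$. Theorem 1 therefore follows from Proposition 4.1 and the next proposition. For its first two bullets, take $q=z^m$ and compare with $h^{(m)}$.

**Proposition 4.2**: *Given a monic polynomial $q$, there is at most one smooth function $h$ on $X$ with the following properties:*

- $\Delta h=|q|^2e^{2h}$.
- $t|q|e^h$ *and* $t|\partial_th|$ *are bounded.*
- $t|\partial_th|\geq\varepsilon$ *where* $t\le t_0$, *for some positive $\varepsilon$ and $t_0$.*

***Proof of Proposition 4.2***: The proof has three steps.

<u>Step 1</u>: This step proves that

$$-c_0\big(1+|\ln t|+\ln(1+|z|)\big)\le h\le c_0(1+|\ln t|). \tag{4.1}$$

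The function $h(1,\cdot)$ is bounded from above because $|q|\geq1$ outside a compact set. The upper bound follows by integrating $\partial_th$.

For the lower bound, fix $R\geq2$. The function $f(t,z)=c_0\ln R-h(Rt,Rz)$ is non-negative where $\frac12<t<2$, and $|\Delta f|\le c_0$ there. Harnack's inequality for Poisson's equation gives $f(1,z)\le c_0(1+f(1,0))$ for $|z|\le1$. Since $|h(R,0)|\le c_0\ln R$, this says that $h(R,z)\geq-c_0\ln R$ for $|z|\le R$. Take $R=2+|z|$ and integrate $\partial_th$ from $R$ to $t$.

<u>Step 2</u>: The sign of $\partial_th$ is constant where $t\le t_0$. Suppose that it is positive. Then $h\le c_0+\varepsilon\ln(t/t_0)$ there. Together with (4.1), this lets Lemma 2.3 apply to the subharmonic function $h+n$ for every $n$, which is absurd. So the sign is negative, and

$$h(t,z)\geq h(t_0,z)+\varepsilon\ln(t_0/t)\qquad\text{for }t\le t_0. \tag{4.2}$$

<u>Step 3</u>: Let $h$ and $h'$ be two such functions. Fix $s>0$ and set $f(t,z)=h(t+s,z)-h'(t,z)$. By (4.1) and (4.2), $f\le c_0(1+|\ln x|)$, and $f\to-\infty$ as $t\to0$, locally uniformly in $z$. (Here $c_0$ depends on $s$.) The equation shows that $f$ is subharmonic on the set where $f>0$. By Lemma 2.3, that set is empty. Letting $s\to0$ gives $h\le h'$, and the reverse inequality holds by symmetry. ∎

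## 5. CONSTRAINT SET 2 solutions where |z|/t is large

Assume CONSTRAINT SET 2 in this section.

### a) Convergence to the Nahm pole

**Proposition 5.1**: *The set $Z$ is contained in $\{0\}$, so $q=z^m$ for some $m\geq0$. Moreover,*

$$t|\varphi|=1+o(1),\qquad t\,\partial_th=-1+o(1),\qquad t(|\beta|+|\gamma|+|\partial u|)=o(1). \tag{5.1}$$

***Proof of Proposition 5.1***: The proof has two parts.

*Part 1*: Let $\Psi=\psi+\frac1{2|\varphi|}[\varphi,\varphi^\dagger]$, with $\Psi=\psi$ where $\varphi=0$. This is a continuous function of $(\psi,\varphi)$. This part proves that

$$t|\Psi|+t^2|D\varphi|=o(1). \tag{5.2}$$

Take any points $(t_n,z_n)$ with $|z_n|/t_n\to\infty$, and pull the solution back by the maps $(t,z)\mapsto(t_nt,z_n+t_nz)$. The bound for $t|\mathfrak a|$ is unchanged. By the third constraint, the $n$'th pull-back has curvature energy at most $2\Xi t_n/|z_n|$ on the set where $|z|<|z_n|/2t_n$. By Lemma 2.2, a subsequence converges smoothly on compact sets, in the radial gauge, to a solution with $F_A=0$ and $t|\mathfrak a|$ bounded. It is enough to show that $\Psi$ and $D\varphi$ vanish for such a limit.

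Use a gauge where $A=0$. Then $\varphi$ and $\psi$ are bounded and holomorphic in $z$, so they depend only on $t$. In particular, $D\varphi=0$. What remains of (1.2) is

$$\partial_t\varphi=[\psi,\varphi],\qquad\partial_t\psi=\tfrac12[\varphi,\varphi^\dagger].$$

These equations conserve $\mathrm{trace}(\psi\varphi)$ and $|\psi|^2-\frac12|\varphi|^2$. Both quantities tend to zero as $t\to\infty$, so both vanish.

If $\varphi=0$, then $\psi=0$ too. Otherwise, write $\varphi=|\varphi|N$ in a suitable unitary basis at each $t$. The vanishing of the two quantities says that $\psi=\pm\frac12|\varphi|\tau$, and then $\partial_t|\varphi|=\pm|\varphi|^2$. The sign is independent of $t$, and it is negative because $\varphi$ decays. Thus $\Psi=0$.

*Part 2*: Since $|\mathfrak a|\le c_0(|\Psi|+|\varphi|)$, the second constraint and (5.2) give

$$\liminf_{t\to0}\,t|\varphi|(t,z)>0\qquad\text{for each }z\neq0. \tag{5.3}$$

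Hence $Z\subset\{0\}$, and Section 3 applies. By (3.1),

$$2\Psi=(\partial_th+|\varphi|)\tau+\beta N+\bar\beta N^\dagger .$$

So $t\beta$ and $\eta=t(\partial_th+|\varphi|)$ are both $o(1)$. The function $Y=1/|\varphi|$ obeys

$$\partial_tY=1-\eta\,Y/t .$$

Given $\delta\in(0,\frac12)$, choose $K$ so that $|\eta|\le\delta$ where $|z|\geq Kt$. Fix $z\ne0$, and let $M$ be the supremum of $Y/t$ for $0<t\le|z|/K$. By (5.3), $M$ is finite, and so $Y\to0$ as $t\to0$. Integrating from $t=0$ gives $|Y/t-1|\le\delta M$ on this interval. Hence $M\le1+\delta M$, so $M\le2$ and $|Y/t-1|\le2\delta$.

This proves that $t|\varphi|=1+o(1)$. The rest of (5.1) now follows from $\eta=o(1)$, from (5.2), and from the first identity in (3.3). ∎

### b) The boundary value of v

**Proposition 5.2**: *The section $e_2$ can be chosen so that*

$$e^h(v-v_0)=o(1), \tag{5.4}$$

*where $v_0$ is a polynomial in $1/z$ with no constant term. If $\partial_th\le0$ at all points where $t$ is less than some positive number, then $v_0=0$.*

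***Proof of Proposition 5.2***: By (5.1), $e^{-h}=t|z|^m(1+o(1))$, and so

$$|\partial_tv|+|\bar\partial v|=e^{-h}(|\beta|+|\gamma|)=|z|^m\,o(1).$$

Thus $v(t,\cdot)$ converges as $t\to0$, locally uniformly on $\mathbb C-\{0\}$, to a function $v_0$ with $v-v_0=t|z|^mo(1)$. This is (5.4). Since $\bar\partial v\to0$ locally uniformly, $v_0$ is holomorphic on $\mathbb C-\{0\}$.

To study $v_0$ near the origin, fix $K\geq1$ so that $|v-v_0|\le t|z|^m$ where $|z|\geq Kt$. The function $v(1,\cdot)$ is bounded on the unit disk, and $|\partial_tv|\le c_0e^{-h}/t$ everywhere. Therefore

$$|v_0(z)|\le c_0+c_0\int_{|z|/K}^1e^{-h(t,z)}\,\frac{dt}t\qquad\text{for }0<|z|\le1. \tag{5.5}$$

The bound for $t|\partial_th|$ gives $e^{-h}\le c_0t^{-c_0}$ where $t\le1$ and $|z|\le1$. So $|v_0|\le c_0|z|^{-c_0}$, and $v_0$ has at worst a pole at the origin. If $\partial_th\le0$ for small $t$, then $e^{-h}$ is bounded on this same set. In that case (5.5) gives $|v_0|\le c_0(1+|\ln|z||)$, and there is no pole.

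Let $f$ be the entire function obtained by removing the principal part of $v_0$ at the origin. Replacing $e_2$ by $e_2-fe_1$ subtracts $f$ from both $v$ and $v_0$, and it does not change $q$, $h$, $\beta$ or $\gamma$. ∎

Make this choice of $e_2$, and let $p$ be the order of the pole of $v_0$. Either $p=0$ and $v_0=0$, or

$$v_0=Q(z)/z^p,\quad\text{with }Q\text{ a polynomial},\ \deg Q<p,\ Q(0)\neq0 .$$

## 6. Proof of Theorem 2

The following remark checks the growth hypothesis of Lemma 2.3. Let $g$ be holomorphic with $\det g=1$, on $X$ or on a cylinder $\{t\le1,\ |z|\le R\}$. Suppose that $\ell(g)$ is bounded on the slice $t=1$ and on the set where $|z|\geq Kt$, for some $K$. Then

$$\ell(g)\le c_0(1+|\ln x|). \tag{6.1}$$

Indeed, $\ell(g)\le c_0(1+|\ln t|)$ by (2.2), and $t\le x\le(K+1)t$ where $|z|\le Kt$.

### a) The case p = 0 and the sign criterion

Let $g$ be the map with $ge_j=e_j^{(m)}$. Then $\ell(g)$ is subharmonic on $X$. By (1.5), (5.1) and (5.4),

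$$h-h^{(m)}=o(1),\qquad e^hv=e^hv_0+o(1). \tag{6.2}$$

Suppose that $p=0$. Then $\ell(g)=o(1)$ by (3.4). So (6.1) holds, and $\ell(g)$ tends to zero at each boundary point other than the origin. Lemma 2.3 gives $\ell(g)=0$. Hence $h=h^{(m)}$ and $v=0$, and the solution is a model.

This proves the first assertion of Theorem 2. A model has $\langle\mathfrak a_3[\mathfrak a_1,\mathfrak a_2]\rangle\geq0$ by (3.3) and (1.5). Conversely, suppose that this function is non-negative for small $t$. Then (3.3) gives $\partial_th\le0$ for small $t$, first where $z\neq0$ and then everywhere by continuity. Proposition 5.2 gives $p=0$, so the solution is a model.

It remains to prove the three bullets of Theorem 2 when $p\geq1$.

### b) The t → ∞ limit

Keep the same map $g$. On the slice $t=1$, one has $e^h|v_0|\le c_0|z|^{-m-1}$ for large $|z|$. So $\ell(g)(1,z)\to0$ as $z\to\infty$, by (3.4) and (6.2). It follows from (2.2) that $\ell(g)\le c_0(1+\ln t)$ where $t\geq1$.

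Given $\delta>0$, choose $C_\delta>0$ so that

$$\ell(g)\le\delta+C_\delta/x$$

on the slice $t=1$. The right hand side is harmonic, so Lemma 2.3 extends this inequality to all $t>1$. Hence $\ell(g)\to0$ as $t\to\infty$, uniformly in $z$.

By Lemma 2.4, $\mathcal E(\pi(g))\to0$ uniformly as well. By (3.4), so does $\ln(|\varphi|/|\varphi^{(m)}|)=h-h^{(m)}$. This is the first bullet of Theorem 2, with $g_\infty=\pi(g)^{-1}$.

### c) The t → 0 limit

Set $k=m+2p$. Primes in this subsection refer to the integer $k$ model solution. The argument has three parts.

*Part 1*: This part compares the solution with the model away from $z=0$. The sections

$$f_1=z^{-p}e_1,\qquad f_2=z^p(e_2-v_0e_1)=z^pe_2-Qe_1$$

are holomorphic where $z\neq0$, and they obey

$$f_1\wedge f_2=1,\qquad\varphi f_1=0,\qquad\varphi f_2=z^{m+2p}f_1 .$$

The last identity is the reason that $m+2p$ appears in the theorem.

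For this frame, the functions $h$ and $v$ are replaced by $\tilde h=h-2p\ln|z|$ and $\tilde v=z^{2p}(v-v_0)$. By (1.5) and (5.1),

$$\tilde h-h'=\ln(|\varphi|/|\varphi'|)=o(1).$$

By (5.4), $e^{\tilde h}\tilde v=o(1)$. So the holomorphic map $G$ defined by $Gf_j=e_j'$ obeys

$$\varphi\cdot G=0,\qquad\ell(G)=o(1). \tag{6.3}$$

*Part 2*: This part makes the comparison near $z=0$. Fix $\rho>0$ so that $Q$ has no zeros where $|z|\le3\rho$, and let $\Omega=\{0<t<1,\ |z|<3\rho\}$. The pair $(e_2/Q,\,f_2)$ is a holomorphic frame where $|z|\le 3\rho$, the $z=0$ locus included, and $(e_2/Q)\wedge f_2=1$. Define a holomorphic map $\hat G$ with determinant 1 by

$$\hat G(e_2/Q)=e_1',\qquad\hat Gf_2=e_2' .$$

Let $L$ be the endomorphism with $Le_1'=e_2'$ and $Le_2'=0$. By (1.5), $|L|=e^{-h'}\le t(2x)^k$. Put $\mu=1/(z^pQ)$. Since $e_2/Q=f_1+\mu f_2$, one has

$$\hat G=(1-\mu L)G\qquad\text{where }z\neq0. \tag{6.4}$$

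Conjugating $\varphi'=G\varphi G^{-1}$ by $1-\mu L$ gives

$$\hat G\varphi\hat G^{-1}-\varphi'=\mu z^k\tau-\mu^2z^kL=\frac{z^{m+p}}Q\,\tau-\frac{z^m}{Q^2}\,L .$$

The right hand side is bounded on $\Omega$. Therefore $|\varphi\cdot\hat G|\le c_0|\hat G|$ there. By (2.2), there is a constant $C>0$ such that $\ell(\hat G)+Ct^2$ is subharmonic on $\Omega$.

Next, $|\mu L|\le c_0t$ where $t\le|z|\le3\rho$, because $k\geq p$. By (6.3) and (6.4), $\ell(\hat G)$ is bounded on the $|z|\geq Kt$ part of $\Omega$ when $K$ is large, so it obeys (6.1). For the same reason, it tends to zero as $t\to0$, locally uniformly on $0<|z|\le3\rho$.

Given $\delta>0$, one can thus choose $C_\delta$ so that

$$\ell(\hat G)+Ct^2\le\delta+C_\delta t$$

on the top and the side of the cylinder $\Omega$. This inequality also holds in the limit at each point of the bottom other than the origin. By Lemma 2.3, it holds on all of $\Omega$. Hence

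$$\ell(\hat G)\to0\quad\text{as }t\to0,\text{ uniformly for }|z|\le3\rho. \tag{6.5}$$

*Part 3*: This part joins the two maps. The first bullet of Lemma 2.4 and (6.3) show that $\mathcal E(G)\to0$ as $t\to0$, uniformly for $|z|\geq\rho$. The same bullet, with (6.5) and the bound for $\varphi\cdot\hat G$, shows that $\mathcal E(\hat G)\to0$ uniformly for $|z|\le2\rho$.

Let $\chi(z)$ be a smooth cut-off function that equals 1 where $|z|\le\rho$ and 0 where $|z|\geq2\rho$. Define

$$G_0=\chi\hat G+(1-\chi)G .$$

This map is smooth on $X$. Its determinant is 1, because it equals $(1-\chi\mu L)G$ where $z\neq0$ and $L$ is nilpotent. As $t\to0$, both $\ell(G_0)$ and

$$\mathcal E(G_0)\le\chi\,\mathcal E(\hat G)+(1-\chi)\,\mathcal E(G)+t\,|d\chi|\,|\hat G-G|$$

tend to zero uniformly in $z$. By the second bullet of Lemma 2.4, so does $\mathcal E(\pi(G_0))$. This is the second bullet of Theorem 2, with $g_0=\pi(G_0)^{-1}$.

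### d) The |z|/t → ∞ limit

Where $z\neq0$, the pair $(z^{m/2}e_1,z^{-m/2}e_2)$ is a holomorphic frame defined up to an overall sign. For this frame, $q$ is 1, the function $h$ is replaced by $u$, and $|\beta|$ and $|\gamma|$ are unchanged. The associated SU(2) frame defines an automorphism $g_>$ of $P/\{\pm1\}$. In this frame, (3.1) and (5.1) give

$$t\varphi=N+o(1),\qquad t\psi=-\tfrac12\tau+o(1),\qquad tA=o(1).$$

This is the third bullet of Theorem 2, and the proof is complete. ∎
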